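# Merging Vertices and Better-Quasi-Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is a long-standing conjecture that finite graphs are better-quasi-ordered by minors, and Thomas conjectured that countable graphs are well-quasi-ordered by minors. We prove both conjectures for the graphs whose induced subgraphs have boundedly many large components. These include split graphs and all graphs excluding an induced matching, and they have unbounded treewidth and clique-width. The proof combines a minimal bad array argument for forests with a numbering of the vertices that is defined by recursion along the array.

## 1 Introduction

This paper is about extending the Graph Minor Theorem from sequences of finite graphs to arrays and to countable graphs. We start by recalling what is conjectured and what is known.

**Graph minors.** A graph $G$ is a *minor* of $G'$ if there are disjoint non-empty connected sets $B_v\subseteq V(G')$, for $v\in V(G)$, such that $B_u$ and $B_v$ are adjacent whenever $uv\in E(G)$. When vertices are labelled in a quasi-order, $B_v$ must also contain a vertex whose label is at least that of $v$. Robertson and Seymour [11] proved that finite graphs are *well-quasi-ordered* (wqo) by minors: in every infinite sequence, some graph is a minor of a later one. Thomas showed that this fails for uncountable graphs [15], and conjectured that it holds for countable ones [16].

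**Better-quasi-orders.** The subsets of a wqo need not form a wqo [10]. Nash-Williams [6] therefore introduced *better-quasi-orders* (bqo), which are preserved by powersets and by infinite sequences. A folklore conjecture states that finite graphs are bqo by minors [3, 9]. Georgakopoulos [3] proved it equivalent to Thomas's conjecture for rayless graphs.

Even the first consequence of this conjecture, that *sets* of finite graphs are wqo, is open. Robertson, Seymour and Thomas [13] regarded it as hopelessly difficult. Paul, Protopapas and Thilikos [8] showed that it would give finite universal obstructions for minor-monotone parameters.

**Wide separations.** The main positive result is due to Thomas [16]: graphs of treewidth at most $k$ are bqo by minors. Some dense classes, such as countable cographs, are bqo already under induced subgraphs [17]. In both cases a graph is assembled from pieces that interact in boundedly many ways.

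The proof of the Graph Minor Theorem obtains such a bound by excluding the first graph of a bad sequence. An array has no first graph, so it requires a way to handle separations of unbounded order. The following class already has this difficulty.

**Example 1.1.** A *split graph* is partitioned into a clique and an independent set. The neighbourhoods of the independent vertices form an arbitrary hypergraph on the clique. Split graphs have unbounded treewidth and clique-width, and are not wqo by induced subgraphs. Large cliques do not make the problem trivial, since the independent set of one graph can be much larger than the clique of the next.

### 1.1 Contributions of this paper

Two vertex sets are *anticomplete* if they are disjoint and no edge joins them. For $m\ge2$, let $\mathcal C_m$ be the class of simple graphs that do not contain $m$ pairwise anticomplete connected sets of $m$ vertices each.

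**Theorem 1.2 (Main Result).** *For every $m\ge 2$, the countable graphs in $\mathcal C_m$ are bqo by minors. So are the finite graphs in $\mathcal C_m$ with vertices labelled in any bqo.*

The class $\mathcal C_m$ contains every graph with no induced matching of size $m$. Thus $\mathcal C_2$ contains the split graphs and the complements of chordal graphs. By Ramsey's theorem, a hereditary class lies in some $\mathcal C_m$ exactly when it excludes $kP_k$, $kK_k$ and $kK_{1,k}$ for some $k$. To our knowledge, Theorem 1.2 is new already for finite split graphs. The two conjectures remain open for general graphs.

The core of the proof is a statement on hypergraphs of unbounded rank (Theorem 3.4). They are bqo under deleting and merging vertices, and the merging can be built while an opponent removes vertices. The closest earlier result is the theorem of Robertson and Seymour [12] that hypergraphs are wqo. It concerns a finer relation, but only sequences.

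**Outline.** Section 2 recalls the facts on arrays that we need. Section 3 proves the merging theorem, and Section 4 deduces Theorem 1.2. Section 5 draws consequences for sets of graphs and for graph parameters.

## 2 A Short Primer on Arrays

For an infinite $Z\subseteq\mathbb N$, let $[Z]^\omega$ be the set of infinite subsets of $Z$, and write $X^-=X\setminus\{\min X\}$. An *array* is a map $f$ on some $[Z]^\omega$ that is locally constant, that is, $f(X)$ is determined by a finite initial segment of $X$. A *subarray* is a restriction to some $[Z']^\omega$.

**Definition 2.1.** An array $f$ in a quasi-order is *bad* if $f(X)\not\le f(X^-)$ for all $X$. A quasi-order is a *bqo* if it has no bad array.

Every bqo is a wqo. Finite unions and finite products of bqos are bqos. We use two classical theorems.

**Theorem 2.2** (Galvin and Prikry [2]). *An array with finitely many values has a constant subarray.*

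**Theorem 2.3** (Minimal bad arrays; Nash-Williams [6], see [14]). *Let $\prec$ be a well-founded strict partial order on a quasi-order, such that $x\prec y$ implies $x\le y$. For every bad array $f$ there is a bad array $g$, on a smaller domain, with $g\preceq f$ pointwise, such that no bad array $g'$ on a still smaller domain satisfies $g'\prec g$ pointwise.*

An array of integers can be made either constant or very fast growing.

**Lemma 2.4.** *Let $\Phi\colon\mathbb N\to\mathbb N$ be increasing. Every array $r$ in $\mathbb N$ has a subarray that is constant, or on which $r(X^-)\ge\Phi(\max(r(X),\min X))$ for all $X$.*

*Proof.* By Theorem 2.2, we may assume that $r(X^-)<\Phi(\max(r(X),\min X))$ on all of $[Z]^\omega$. Let $s$ be an initial segment of $Z$ that determines $r(Z)$. For $Y\in[Z\setminus s]^\omega$, apply the inequality $|s|$ times, starting from $s\cup Y$. This bounds $r(Y)$ independently of $Y$, and Theorem 2.2 concludes. ∎

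For finite rooted forests labelled in a quasi-order, write $F\le F'$ if some map from nodes to nodes sends proper ancestors to proper ancestors and weakly increases labels. The map need not be injective. The next lemma is a simple case of the tree theorems of Nash-Williams and Laver [4, 6].

**Lemma 2.5.** *If $F$ is a bad array of forests, then there is a bad array $g$, on a smaller domain, such that $g(X)$ is a label of $F(X)$ for every $X$.*

*Proof.* Since maps need not be injective, some tree of $F(X)$ does not map into $F(X^-)$. Choosing one gives a bad array of trees. Theorem 2.3, for the proper subtree relation, gives a minimal one $T$.

Let $T^\circ(X)$ be $T(X)$ without its root. If $T^\circ$ had a bad subarray, the same choice would give a bad array of proper subtrees of $T$. So, by Theorem 2.2, $T^\circ(X)\le T^\circ(X^-)$ on a subarray. There, the labels of the roots form a bad array. ∎

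## 3 Merging Points of Set Systems

Fix a bqo $Q$, a finite set of *sorts*, and a finite set $\Sigma$ of *roles*. Let $s=|\Sigma|+1$.

**Definition 3.1.** A *system* $H$ consists of a finite set $V$ of *points*, each with a sort, and a set $E$ of non-empty partial maps $V\rightharpoonup\Sigma$, called *edges*. Each edge $e$ has a label $q(e)\in Q$.

**Definition 3.2.** Let $H,H'$ be systems. A *placement* of a partial map $t\colon V\rightharpoonup\Sigma$ is a sort-preserving injection $\psi\colon\operatorname{dom}t\to V'$. A placement of $e\in E$ *realises* $e$ if some $e'\in E'$ satisfies $q(e)\le q(e')$ and $e'(\psi(v))=e(v)$ for all $v\in\operatorname{dom}e$.

A *merging* is a sort-preserving partial map $\pi\colon V'\rightharpoonup V$ such that every $e\in E$ is realised by a placement $\psi$ with $\pi\circ\psi=\mathrm{id}$.

Mergings compose, so they quasi-order the systems. For graphs, the fibres of $\pi$ will have to be connected by paths, and those paths use up vertices. We model this by a game.

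**Definition 3.3.** Let $p\in\mathbb N$ and $h\colon\mathbb N\to\mathbb N$. In the *$(p,h)$-game* on $(H,H')$, Builder opens with a sort-preserving partial map $\pi\colon V'\rightharpoonup V$ defined on at most $p$ points. Rounds $n=p,p+1,\dots$ follow.

In round $n$, Spoiler chooses $D\subseteq V'$ with $|D|\le h(n)$. Builder then extends $\pi$, preserving sorts, to at most $ns^n$ new points, all outside $D$. Builder wins if $\pi$ eventually becomes a merging.

After round $n$, the domain of $\pi$ has at most $M(n)=n+\sum_{k\le n}ks^k$ points.

**Theorem 3.4.** *For every $h$ and every array $H$ of systems on $[\mathbb N]^\omega$, there is an $X$ such that Builder has a winning strategy in the $(\min X,h)$-game on $(H(X),H(X^-))$.*

### 3.1 Comparing forests is not enough

Suppose that the points of $H$ are numbered, so that $V=\{1,\dots,\nu\}$. Write $e|_n$ for the restriction of $e$ to $\{1,\dots,n\}$, and let
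$$T_n=\{e|_n : e\in E\}.$$
There are at most $s^n$ such *traces*, however large $H$ is. The non-empty traces form a forest under extension, and one would like to compare these forests using Lemma 2.5.

**Example 3.5.** Let $H$ have two disjoint edges of size two. Let $H'$ have a single edge of size two, and many other points numbered before the points of that edge. With trivial sorts, roles and labels, the forest of $H$ maps to that of $H'$, and the map greatly increases all numbers. Yet there is no merging.

The trouble is that the two useful points of $H'$ cannot be replaced. We will number irreplaceable points first. The following form of the sunflower lemma of Erdős and Rado [1] bounds how many there are.

**Lemma 3.6.** *For all $n,b$ there is $u(n,b)$ with the following property. Let $\mathcal G$ be a set of maps $I\to W$, with $|I|\le n$. There is $U\subseteq W$, with $|U|\le u(n,b)$, such that for all $\psi\in\mathcal G$ and all $D\subseteq W$ with $|D|\le b$, some $\psi'\in\mathcal G$ satisfies, for each $i\in I$,*
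$$\psi'(i)\notin D\qquad\text{or}\qquad\psi'(i)=\psi(i)\in U.$$

*Proof.* We use induction on $n$. If $I$ is empty, or if $b+1$ members of $\mathcal G$ have pairwise disjoint ranges, take $U=\emptyset$.

Otherwise a set $U_0$ of at most $nb$ points meets every range. For $i\in I$ and $w\in U_0$, apply the induction hypothesis to the restrictions to $I\setminus\{i\}$ of the maps with $\psi(i)=w$. Let $U$ be the union of $U_0$ and the resulting sets. ∎

### 3.2 Sound placements

Fix $h$ and let $\beta(n)=h(n)+M(n)$. Let $H$ be a numbered system with $\nu$ points, and let $H'$ be any system.

**Definition 3.7.** We define when a placement $\psi$ of $t\in T_n$ is *$n$-sound*, by downward induction on $n$.

- If $n\ge\nu$, then $t$ is an edge, and $\psi$ is $n$-sound when it realises $t$.
- If $n<\nu$, then $\psi$ is $n$-sound when the following holds for every $t^+\in T_{n+1}$ with $t^+|_n=t$ and every $D\subseteq V'$ with $|D|\le\beta(n+1)$. There is an $(n+1)$-sound placement $\psi^+$ of $t^+$ such that each $v\in\operatorname{dom}t^+$ satisfies either $\psi^+(v)\notin D$, or $v\le n$ and $\psi^+(v)=\psi(v)$.

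For each $t\in T_n$, apply Lemma 3.6 with $b=\beta(n)$ to the $n$-sound placements of $t$. Let $U(H,H',n)\subseteq V'$ be the union of the resulting sets. It has at most $s^nu(n,\beta(n))$ points, and it does not depend on any numbering of $H'$.

### 3.3 Numbering along an array

Let $H$ be an array of systems on $[\mathbb N]^\omega$. We number the points of $H(Y)$ by recursion on $\min Y$. For $y<\min Y$, the system $H(\{y\}\cup Y)$ is already numbered. We can therefore define
$$U_n(Y)=\bigcup_{\substack{y<\min Y\\ y\le n}}\ \bigcup_{k\le n}U\big(H(\{y\}\cup Y),\,H(Y),\,k\big).$$
These sets increase with $n$. Number the points of $H(Y)$ so that every $U_n(Y)$ is an initial segment.

We make all choices by fixed choice functions. By induction on $\min Y$, the numbered systems then form an array.

There is an increasing function $\Phi$, depending only on $s$ and $h$, with $\Phi(n)>n$ and $|U_n(Y)|<\Phi(n)$ for all $n$ and $Y$. Hence
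$$\text{every point of }U_n(Y)\text{ has number less than }\Phi(n).\tag{1}$$

Define a quasi-order on $\mathbb N^2$ as follows. We have $(r,y)\le(r',y')$ if the two pairs are equal, or if $y<y'$ and
$$r=r'\le y\qquad\text{or}\qquad r'\ge\Phi(\max(r,y)).\tag{2}$$
Transitivity follows from the monotonicity of $\Phi$ and from $\Phi(n)>n$.

Let $F(X)$ be the following forest. Its *inner nodes* are the non-empty traces of $H(X)$, ordered by extension. An inner node $t$ with last point $v=\max\operatorname{dom}t$ is labelled by the pair $(v,\min X)$, the sort of $v$, and the role $t(v)$. Each edge $e$, which is an inner node, receives one extra child: a *leaf* labelled $q(e)$. Sorts and roles are compared by equality, and labels of inner nodes are incomparable with labels of leaves.

**Lemma 3.8.** *There is an $X$ with $F(X)\le F(X^-)$.*

*Proof.* Otherwise Lemma 2.5 gives a bad array of labels taken from the forests $F(X)$. Since $Q$ is a bqo, Theorem 2.2 lets us assume that they are labels of inner nodes, with a constant sort and a constant role. Write their pairs as $(r(X),\min X)$.

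By Lemma 2.4, we may assume that $r$ is constant or that $r(X^-)\ge\Phi(\max(r(X),\min X))$ for all $X$. In both cases (2) holds once $\min X$ is large, a contradiction. ∎

Fix such an $X$ and a map $\varphi$ witnessing $F(X)\le F(X^-)$. Write $y=\min X$, $H=H(X)$ and $H'=H(X^-)$. For a trace $t$ of $H$ and $v\in\operatorname{dom}t$, let $\psi_t(v)$ be the last point of $\varphi(t|_v)$.

Last points increase strictly along a branch, so $\psi_t$ is a placement. If $t^+|_n=t$, then $\psi_{t^+}$ extends $\psi_t$. For $n\ge y$ we have $U(H,H',n)\subseteq U_n(X^-)$. So (1) and (2) give
$$\text{if } v\ge y \text{ and } v=n,\text{ or } v\le y=n,\text{ then }\ \psi_t(v)\in U(H,H',n)\ \text{ implies }\ \psi_t(v)=v\le y.\tag{3}$$
Indeed, in both cases $\max(v,y)=n$, so the second alternative of (2) is excluded by (1).

**Lemma 3.9.** *For all $n\ge y$ and $t\in T_n$, the placement $\psi_t$ is $n$-sound.*

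*Proof.* Suppose first that $n\ge\nu$, so that $t$ is an edge. The leaf of $t$ is sent to the leaf of an edge $e'$ with $q(t)\le q(e')$. Each $\varphi(t|_v)$ is an ancestor of that leaf, hence a restriction of $e'$. As $\varphi$ preserves roles, $\psi_t$ realises $t$.

Now let $y\le n<\nu$, and take $t^+$ and $D$ as in Definition 3.7. By downward induction, $\psi_{t^+}$ is $(n+1)$-sound. Lemma 3.6 gives an $(n+1)$-sound placement $\psi^+$ of $t^+$ such that, for each $v$,
$$\psi^+(v)\notin D\qquad\text{or}\qquad\psi^+(v)=\psi_{t^+}(v)\in U(H,H',n+1).$$
By (3), the second case is impossible for $v=n+1>y$. For $v\le n$, it gives $\psi^+(v)=\psi_t(v)$. ∎

*Proof of Theorem 3.4.* Builder opens with $\pi(v)=v$ for each $v\le y$ that is a point of both systems and has the same sort in both. Builder then maintains the following invariant: after round $n$, every $t\in T_n$ has an $n$-sound placement $\psi$ with $\pi\circ\psi=\mathrm{id}$.

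In round $n$, Builder treats the traces in $T_n$ one at a time. Let $\hat D$ be the union of Spoiler's set and the current domain of $\pi$. Then $|\hat D|\le\beta(n)$.

- If $n=y$, apply Lemma 3.6 to $\psi_t$ and $\hat D$, using Lemma 3.9. We get a $y$-sound placement $\psi$ of $t$. For each $v$, either $\psi(v)\notin\hat D$, or $\psi(v)=\psi_t(v)\in U(H,H',y)$. In the second case $\psi(v)=v$ by (3), so $\pi(\psi(v))=v$.
- If $y<n\le\nu$, apply Definition 3.7 to the placement of $t|_{n-1}$ given by the invariant. We get an $n$-sound placement $\psi$ of $t$. Again, for each $v$, either $\psi(v)\notin\hat D$ or $\pi(\psi(v))=v$.

In both cases Builder sets $\pi(\psi(v))=v$ on the new points. This is well defined because $\psi$ is injective, and it adds at most $n$ points per trace. After round $\max(y,\nu)$, the invariant says that $\pi$ is a merging. ∎

## 4 Application to Graph Minors

Fix $m\ge2$ and let $L=m(m+1)$. In a graph of $\mathcal C_m$, every induced path has fewer than $L$ vertices.

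Call a graph *thin* if some finite set meets all its connected sets of $m$ vertices. A graph of $\mathcal C_m$ that is not thin has infinitely many disjoint such sets. By Ramsey's theorem, infinitely many of them are pairwise adjacent, so every countable graph is a minor of it. We can therefore concentrate on thin graphs.

### 4.1 Kernels and hubs

Let $G\in\mathcal C_m$ be thin. Fix a linear order on $V(G)$ along which degrees do not decrease. The *kernel* $K$ is the set of vertices that are the maximum of some connected set of $m$ vertices. Every component of $G-K$ has fewer than $m$ vertices.

**Lemma 4.1.** *For $d\in\mathbb N$, at most $a(d)=m(d+1)^{2m}$ vertices of $K$ have degree at most $d$. Moreover, $K$ is finite.*

*Proof.* Each such vertex lies in a connected set of $m$ vertices of degree at most $d$. If the sets of two such vertices are not anticomplete, the two vertices are at distance less than $2m$ in a subgraph of maximum degree at most $d$. With more than $a(d)$ vertices, we could thus greedily select $m$ pairwise anticomplete sets.

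If a finite set $W$ witnesses that $G$ is thin, then all vertices outside $W$ have degree less than $|W|+m$. Hence $K$ is finite. ∎

**Lemma 4.2.** *Let $v_1,\dots,v_m$ be distinct vertices of any graph in $\mathcal C_m$. Suppose that, for all $i<k$, a finite set $S_{ik}$ avoiding $v_i$ and $v_k$ separates $v_i$ from $v_k$. Then some $v_i$ has degree less than $m+\sum|S_{ik}|$.*

*Proof.* Delete $\bigcup S_{ik}\setminus\{v_1,\dots,v_m\}$. A shortest remaining path between two of the chosen vertices, say $v_i$ and $v_k$, would avoid all the others, and hence avoid $S_{ik}$. So the chosen vertices lie in distinct components. One of these components has fewer than $m$ vertices, which gives the bound. ∎

An *$n$-block* is a set $R$ of at least $n$ vertices, no two of which are separated by fewer than $n$ other vertices. If $|S|<n$, then $R\setminus S$ lies in a single component $R(S)$ of $G-S$. A vertex $v$ is *$n$-attached* to $R$ if $v\in R(S)$ for every $S$ with $v\notin S$ and $|S|<n$.

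There is a function $f$, depending only on $m$, such that any $f(n)$ vertices of $K$ contain an $n$-block. Indeed, discard the at most $a(m+m^2n)$ vertices of degree at most $m+m^2n$, and apply Ramsey's theorem together with Lemma 4.2. Let $\theta(n)=f(m(n+1))$.

We now choose *hubs* $R_1,R_2,\dots$ and integers $n_1\ge n_2\ge\dots\ge1$ greedily. Given the hubs chosen so far, call a vertex *$n$-captured* if it is $n$-attached to some $R_i$ with $n\le n_i$. Suppose that, for some $n\ge1$, at least $\theta(n)$ vertices of $K$ are not $n$-captured. Let $n_k$ be the largest such $n$, and let $R_k$ be an $m(n_k+1)$-block among these vertices. If there is no such $n$, stop.

**Lemma 4.3.** *The process stops with fewer than $m$ hubs.*

*Proof.* Suppose that $R_1,\dots,R_m$ are constructed. For $i<k$, a vertex of $R_k$ is not $n_k$-attached to $R_i$. So there is a set $S_{ik}=S_{ki}$, of size less than $n_k\le n_i$, with $R_i(S_{ik})\ne R_k(S_{ik})$.

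Let $S_k=\bigcup_{i\ne k}S_{ik}$, so that $|S_k|\le(m-1)n_k$. The connected set $R_k(S_k)$ has at least $m$ vertices, and it lies in $R_k(S_{ik})$ for every $i\neq k$. These $m$ sets are pairwise anticomplete, a contradiction. ∎

The *level* $\lambda(v)$ of $v\in K$ is the largest $n$ for which $v$ is finally $n$-captured, or $0$ if there is none. If $\lambda(v)>0$, we fix a hub witnessing this and call it the *hub of $v$*. The construction gives two properties, for every $n\ge 1$.

- **(H1)** Fewer than $\theta(n)$ vertices of $K$ have level less than $n$.
- **(H2)** Two vertices with the same hub and level at least $n$ are not separated by fewer than $n$ other vertices.

We fix these choices once for each thin graph. Write $c_n(G)$ for the number of kernel vertices of level less than $n$. The next lemma shows that, in the limit, only finitely many levels stay finite.

**Lemma 4.4.** *Let $(G_i)$ be a sequence of thin graphs in $\mathcal C_m$. Suppose that, for each $n$, $c_n(G_i)$ is eventually equal to some $c_n$. Then $(c_n)$ is bounded.*

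*Proof.* Let $G^*$ be a non-principal ultraproduct of the $G_i$, together with their kernels, hubs, levels and integers $n_k$. Then $G^*\in\mathcal C_m$. Induced paths have bounded length, so for each fixed $n$, being $n$-attached to a hub is a first-order property.

Suppose that $(c_n)$ is unbounded. Then $G^*$ has kernel vertices $v_1,v_2,\dots$ with finite, positive, strictly increasing levels and a common hub $R_k$.

Only finitely many of them have finite degree. Indeed, each such vertex lies in a connected set of $m$ vertices of finite degree. Among infinitely many of these sets, each would be anticomplete to all but finitely many others, contradicting $G^*\in\mathcal C_m$.

We may thus assume that all the $v_j$ have infinite degree. By Lemma 4.2 and Ramsey's theorem, we may also assume that no two of them are separated by finitely many other vertices.

Fix a finite $n>\lambda(v_1)$. Some $v_j$ has level at least $n$, so $n_k\ge n$. Let $S$ be a set of fewer than $n$ vertices avoiding $v_1$, and choose $v_j\notin S$ of level at least $n$. In $G^*-S$, the vertex $v_1$ is connected to $v_j$, and $v_j$ is connected to $R_k\setminus S$. So $v_1$ is $n$-attached to $R_k$. Hence $\lambda(v_1)\ge n$, a contradiction. ∎

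### 4.2 From graphs to systems

Two components of $G-K$ have the same *type* if some isomorphism between them preserves the neighbourhood in $K$ of every vertex. There are finitely many types. Index the vertices of each component by $1,\dots,k$, where $k<m$, consistently within each type. A component then has a *shape*, which is a graph on $\{1,\dots,k\}$. Call a type *infinite* if it has infinitely many components.

The system $H(G)$ has three kinds of points:

- the vertices of $K$;
- the components whose type is not infinite;
- the infinite types.

It has the following edges.

1. For each $v\in K$, an edge with domain $\{v\}$ and role *vertex*.
2. For each edge $uv$ of $G[K]$, an edge with domain $\{u,v\}$ that gives both points the role *link*.
3. For each point $P$ of the second or third kind, an edge $e_P$ whose domain consists of $P$ and its neighbours in $K$. The role of $P$ records its shape and its kind. The role of a neighbour $v$ is the set of indices of the vertices of $P$ adjacent to $v$.

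In the labelled case all graphs are finite. We then label an edge of the first kind by the label of $v$, an edge of the second kind by the empty tuple, and $e_P$ by the tuple of labels of $P$. Tuples of the same length are compared componentwise, and tuples of length less than $m$ form a bqo.

The set of roles depends only on $m$, and hence so do $s$ and $M$. Sorts will be assigned below. Put
$$b(n)=(L+m)M(n),\qquad h(n)=b(n)+\theta(b(n)+1)+m(b(n)+1).$$

### 4.3 Connecting the fibres

*Proof of Theorem 1.2.* Suppose that $G$ is a bad array in $\mathcal C_m$. Each $G(X^-)$ is thin, since otherwise it would contain $G(X)$ as a minor. So we may assume that all graphs of the array are thin.

**Preparing the array.** By (H1) and Theorem 2.2, there are infinite sets $Z_1\supseteq Z_2\supseteq\cdots$ such that $c_n(G(X))$ has a constant value $c_n$ on $[Z_n]^\omega$. The sequence $(c_n)$ is non-decreasing. By Lemma 4.4, applied to the graphs $G(Z_i)$, there are $c$ and $n^*\ge1$ with $c_n=c$ for all $n\ge n^*$.

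Choose $z_0<z_1<\cdots$ with $z_i\in Z_{\max(n^*,\,b(i)+1)}$. Restrict the array to these integers and rename $z_i$ as $i$. The array is now defined on $[\mathbb N]^\omega$. In each $G(X)$, exactly $c$ kernel vertices have level less than $n^*$, and we call them *exceptional*. The other kernel vertices are *ordinary*, and they satisfy
$$\lambda(v)>b(\min X).\tag{4}$$

Give the exceptional vertices $c$ distinct sorts, reserved for them. The sort of an ordinary vertex is the index of its hub. All remaining points receive one further sort.

Theorem 3.4 now provides $X$ such that Builder wins the $(y,h)$-game on $(H(G),H(G'))$, where $y=\min X$, $G=G(X)$ and $G'=G(X^-)$. We play as Spoiler and build a minor model of $G$ in $G'$.

**Playing the game.** For each hub of $G'$, list its ordinary vertices by non-increasing level. We maintain a set $O$ of *occupied* vertices of $G'$. It consists of the kernel vertices in $\operatorname{dom}\pi$, the vertices of the components in $\operatorname{dom}\pi$, and the paths chosen below. There is at most one path per point of $\operatorname{dom}\pi$, and each has fewer than $L$ vertices. So $|O|\le b(n)$ until the end of round $n$.

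In round $n$ we forbid the following points, of which there are at most $h(n)$:

- the occupied kernel vertices, and the components that meet $O$;
- the kernel vertices of level at most $b(n)$;
- the first $b(n)+1$ entries of each list.

After each move of Builder, including the opening, we first add the new kernel vertices and components to $O$. For the opening we take $n=y$. We then treat, one at a time, each new ordinary vertex $w\in\operatorname{dom}\pi$. Let $v=\pi(w)$.

If $v$ has no *anchor* yet, its anchor $\alpha(v)$ is the first entry in the list of $w$ that is unoccupied or equal to $w$. This is one of the first $b(n)+1$ entries. In any case, $w$ and $\alpha(v)$ have the sort of $v$, and hence the same hub.

Both $w$ and $\alpha(v)$ have level greater than $b(n)$. For the opening, this follows from (4). In round $n$, the vertex $w$ was not forbidden. So $\lambda(w)>b(n)$, and $\alpha(v)$ precedes $w$ in their list, which gives $\lambda(\alpha(v))\ge\lambda(w)$.

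By (H2), some path joins $w$ to $\alpha(v)$ and avoids all other occupied vertices. Choose a shortest one. It is induced, so it has fewer than $L$ vertices. Assign it to $v$ and add it to $O$.

**The minor model.** Builder eventually produces a merging $\pi$. Edges of the first kind ensure that $\pi^{-1}(v)$ is non-empty for each $v\in K$, and contains a vertex with a suitable label.

If $v$ is exceptional, then $\pi^{-1}(v)$ is a single vertex, because sorts are preserved. We take it as $B_v$. If $v$ is ordinary, let $B_v$ be the union of the paths assigned to $v$. This set contains $\pi^{-1}(v)$, and it is connected through $\alpha(v)$.

New points avoid earlier paths, and new paths avoid the occupied vertices other than their ends. So the sets $B_v$ are pairwise disjoint, and disjoint from the components in $\operatorname{dom}\pi$. Edges of the second kind give the required adjacencies between them.

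It remains to place the components of $G-K$. Let $P$ be a point of the second or third kind. Because of the role of $P$, the edge $e_P$ is realised in an edge $e_{P'}$, where $\pi(P')=P$ and $P'$ has the same shape and kind as $P$. Distinct points $P$ give distinct points $P'$. For each neighbour $v\in K$ of $P$, some vertex of $\pi^{-1}(v)$ is adjacent to the same indices in $P'$ as $v$ is in $P$.

If $P$ is a component, send its vertices to those of $P'$, index by index. If $P$ is an infinite type, then infinitely many components of type $P'$ avoid the finite set $O$. Send the components of type $P$ injectively to them, again index by index.

Thus $G(X)$ is a minor of $G(X^-)$, which contradicts the badness of the array. ∎

## 5 Consequences for Sets of Graphs

Say that a set $\mathcal A$ of graphs is *dominated* by a set $\mathcal B$ if every member of $\mathcal A$ is a minor of some member of $\mathcal B$. The subsets of a bqo under domination form a bqo, and so do its countable sequences under embedding [6, 7]. Theorem 1.2 therefore gives the following.

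**Corollary 5.1.** *The sets of countable graphs in $\mathcal C_m$ are bqo by domination. In particular, the minor-closed classes generated by subsets of $\mathcal C_m$ are wqo by inclusion.*

**Corollary 5.2.** *The countable graphs all of whose components lie in $\mathcal C_m$ are bqo by minors. In particular, they satisfy Thomas's conjecture.*

The argument of Paul, Protopapas and Thilikos [8] now yields finite universal obstructions inside $\mathcal C_m$, with no unproved hypothesis.

**Corollary 5.3.** *Let $p$ be a minor-monotone map from finite graphs to $\mathbb N$. There are finitely many minor-increasing sequences of finite graphs in $\mathcal C_m$ such that $p$ is unbounded on a class $\mathcal A\subseteq\mathcal C_m$ of finite graphs if and only if $\mathcal A$ dominates one of these sequences.*

*Proof.* Consider the increasing sequences in $\mathcal C_m$ on which $p$ is unbounded. By Corollary 5.1, there are finitely many of them such that every other one dominates one of these. If $p$ is unbounded on $\mathcal A$, then $\mathcal A$ contains such a sequence, because $\mathcal A$ is wqo. The converse follows from monotonicity. ∎

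Finally, the restriction to $\mathcal C_m$ served only to connect the fibres of a merging. Following Morelle, Sau and Thilikos [5], call $G$ an *identification minor* of $G'$ if it arises from a minor of $G'$ by identifying vertices.

**Corollary 5.4.** *The class of all finite graphs is bqo by identification minors.*

*Proof.* Encode a graph as a system using only edges of the first two kinds, with every vertex as a point. Apply Theorem 3.4 with $h=0$. A merging exhibits the first graph as a subgraph of the second with some vertices identified. ∎

## 6 Concluding Remarks

We have proved the bqo conjecture and Thomas's conjecture for the classes $\mathcal C_m$. Three features of the proof show where it stops.

**Unbounded separations.** No bound is placed on the number of kernel neighbours of a component. What replaces such a bound is that the first $n$ points support only $s^n$ traces. This is why each system of the array can be prepared, stage by stage, for all the systems that precede it.

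**Larger components.** We used the bound on the size of the components of $G-K$ to keep the set of roles finite. The natural next case is that of graphs without $m$ pairwise anticomplete subgraphs of treewidth at least $m$. A proof for these would also generalise Thomas's theorem [16]. Our count of traces fails there.

**Planar graphs.** The fibres of a merging are connected through highly connected hubs, where paths can be routed in any order. Planar graphs offer no such freedom, and whether they are bqo by minors remains open [3, Problem 12.3].

## References

1. P. Erdős and R. Rado. Intersection theorems for systems of sets. *J. London Math. Soc.* 35, 1960.
2. F. Galvin and K. Prikry. Borel sets and Ramsey's theorem. *J. Symbolic Logic* 38, 1973.
3. A. Georgakopoulos. On better-quasi-ordering under graph minors. arXiv:2510.19285, 2025.
4. R. Laver. Better-quasi-orderings and a class of trees. In *Studies in Foundations and Combinatorics*, Academic Press, 1978.
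5. L. Morelle, I. Sau and D. M. Thilikos. Vertex identification to a forest. Preprint, 2024.
6. C. St. J. A. Nash-Williams. On well-quasi-ordering infinite trees. *Proc. Cambridge Philos. Soc.* 61, 1965.
7. C. St. J. A. Nash-Williams. On better-quasi-ordering transfinite sequences. *Proc. Cambridge Philos. Soc.* 64, 1968.
8. C. Paul, E. Protopapas and D. M. Thilikos. Graph parameters, universal obstructions, and WQO. arXiv:2304.03688, 2023.
9. Y. Pequignot. Towards better: a motivated introduction to better-quasi-orders. *EMS Surv. Math. Sci.* 4, 2017.
10. R. Rado. Partial well-ordering of sets of vectors. *Mathematika* 1, 1954.
11. N. Robertson and P. D. Seymour. Graph minors XX. Wagner's conjecture. *J. Combin. Theory Ser. B* 92, 2004.
12. N. Robertson and P. D. Seymour. Graph minors XXIII. Nash-Williams' immersion conjecture. *J. Combin. Theory Ser. B* 100, 2010.
13. N. Robertson, P. D. Seymour and R. Thomas. Excluding infinite clique minors. *Mem. Amer. Math. Soc.* 118(566), 1995.
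14. S. G. Simpson. BQO theory and Fraïssé's conjecture. Chapter 9 of R. Mansfield and G. Weitkamp, *Recursive Aspects of Descriptive Set Theory*, Oxford University Press, 1985.
15. R. Thomas. A counter-example to "Wagner's conjecture" for infinite graphs. *Math. Proc. Cambridge Philos. Soc.* 103, 1988.
16. R. Thomas. Well-quasi-ordering infinite graphs with forbidden finite planar minor. *Trans. Amer. Math. Soc.* 312, 1989.
17. S. Thomassé. On better-quasi-ordering countable series-parallel orders. *Trans. Amer. Math. Soc.* 352, 2000.
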